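\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}[1]{{\mathbb{P}^{#1}}}
\newcommand{\pn}{{\mathbb{P}^n}}
\newcommand{\cald}{{\mathcal D}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\calk}{{\mathcal K}}
\newcommand{\caln}{{\mathcal N}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calp}{{\mathcal P}}
\newcommand{\calz}{{\mathcal Z}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\W}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
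\newtheorem{example}[theorem]{Example}

\title[Spaces of distributions of degree 1]{The spaces of codimension one distributions of degree $1$ on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the space of codimension one distributions of degree $1$ and class $1$ on $\pn$ has exactly six irreducible components for every $n\ge5$. We also show that, when the class is allowed to grow, the spaces of distributions of degree $1$ satisfy Murphy's law.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A \emph{codimension one distribution of degree $d$} on the complex projective space $\pn$ is the field of hyperplanes defined by a twisted $1$-form $\theta\in H^0(\Omega^1_{\pn}(d+2))$ whose zeros have codimension at least $2$. Its \emph{class} is the integer $k\geq 0$ for which
\[
\theta\wedge(d\theta)^k\neq0 \quad\text{and}\quad \theta\wedge(d\theta)^{k+1}=0 .
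\]
Distributions of class $0$ are foliations. A distribution of class $k$ is, near a general point, the pullback of the contact structure of $\C^{2k+1}$. These conditions define a locally closed subscheme
\[
\cald(d;k;n)\subset \mathbb{P}H^0(\Omega^1_{\pn}(d+2)),
\]
the space of distributions of degree $d$ and class $k$. When $n\le 2k+2$ it is simply an open subset, so the interesting range is $n\ge 2k+3$.

For $k=0$, finding the irreducible components of these spaces is a classical problem. When $n\geq3$ there is one component in degree $0$ and there are two in degree $1$, by Jouanolou \cite{Jou}. In degree $2$ there are six, by Cerveau and Lins Neto \cite{CLN}.

Much less is known for $k\ge1$. Distributions of low degree on $\p3$ were described through their tangent sheaves in \cite{CCJ}. Araujo, Corr\^ea and Massarenti \cite{ACM} settled the case $d=0$: the closure of $\cald(0;k;n)$ is a secant variety of the Grassmannian of lines, so it is irreducible. They also proved that a codimension one del Pezzo distribution on a Fano manifold of Picard number one is either the restriction to a quadric of a distribution of degree $0$, or a distribution of degree $1$ on $\pn$. Corr\^ea and Soares dos Reis \cite{CS} then studied normal forms in degree $1$, and raised the problem of describing the geometry of the spaces $\cald(1;k;n)$. To our knowledge, their components have not been determined for any $k\ge1$ and $n\ge 2k+3$.

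We solve this problem for $k=1$, and we show that for arbitrary $k$ it contains the moduli problem of every polarized manifold of dimension at least $2$. Following Vakil \cite{Vak}, two pointed schemes have the same \emph{singularity type} if they are linked by a chain of smooth morphisms.

\begin{mthm}\leavevmode
\begin{enumerate}
\item For every $n\ge5$, the space $\cald(1;1;n)$ has exactly six irreducible components. They are unirational, and their general members and dimensions are given in Table~\ref{tab:components}.
\item Let $X$ be a smooth projective variety of dimension at least $2$, embedded in $\p m$ by a sufficiently high power of an ample line bundle. Then there are $k$ and $n$ with the following properties. The singularity type of the Hilbert scheme of $\p m$ at $[X]$ occurs on $\cald(1;k;n)$, and each component of the Hilbert scheme through $[X]$ is stably birational to a component of $\cald(1;k;n)$.
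\end{enumerate}
In particular, every singularity type of finite type over $\mathbb{Z}$ occurs, after base change to $\C$, on some $\cald(1;k;n)$, and some of these spaces have components that are not rationally connected.
\end{mthm}

\begin{table}[t]\centering\small
\def\arraystretch{1.5}
\begin{tabular}{|c|c|c|}
\hline
Type & $\lambda$ & Dimension\\ \hline\hline
I & $\lambda_0(x_0,\dots,x_4)$ & $5n+19$\\ \hline
II & $\lambda_0(x_0,\dots,x_3)+q_0\,dx_0$ & $\binom{n+2}{2}+4n$\\ \hline
III & $q_0\,dx_0+q_1\,dx_1$ & $n^2+5n-5$\\ \hline
IV & $\lambda_0(x_1,x_2,x_3)+\lambda_1(y_1,y_2,y_3)$ & $6n+3$\\ \hline
V & $\lambda_0(x_1,x_2,x_3)+\det(Gx,y,dx)$ & $6n+3$\\ \hline
VI & $\sum_{i=1}^2\big[\big(p(x)z_i+\partial_i\varphi(x)\big)dy_i-\big(p(y)z_i+\partial_i\psi(y)\big)dx_i\big]$ & $6n+1$\\ \hline
\end{tabular}
\medskip
\caption{The components of $\cald(1;1;n)$. The general member is the twisted $1$-form $\theta$ with $d\theta=d\lambda$. The $x_i,y_i,z_i$ are independent linear forms, the $q_i$ are quadrics in all the variables, and the $\lambda_i$ are $1$-forms with quadratic coefficients in the variables shown. Finally, $G$ is a $3\times3$ matrix, and $p,\varphi,\psi$ are binary forms of degrees $1,3,3$.}
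\label{tab:components}
\end{table}

The general members of the first three components are pullbacks from $\p4$, $\mathbb{P}(1,1,1,1,2)$ and $\mathbb{P}(1,1,2,2)$. They are the analogues of Jouanolou's two components, which come from $\p2$ and $\mathbb{P}(1,2)$. The last three have no counterpart among foliations of degree $1$. For instance, there are distributions of type IV on $\p5$ that are not pullbacks from any variety of smaller dimension, see Example~\ref{ex:IV}.

Both parts of the Main Theorem start from the remark that the values of $d\theta$ form a linear space of skew forms of rank at most $2k+2$. We do not use the normal forms of \cite{CS}.

For the first part we need the maximal linear spaces of skew forms of rank at most $4$. For $6\times6$ matrices, such spaces were classified by B\"ohning and von Bothmer \cite{BB}, after work of Manivel and Mezzetti \cite{MM} on the constant rank case and of Comaschi \cite{Com} on the stable case. Since we need matrices of any size, Section~\ref{subsect:skew} contains a direct proof. We compute the closed $2$-forms with values in each space in Section~\ref{subsect:from skew}, and compare the resulting families in Section~\ref{sect:class1}.

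For the second part we attach a distribution of degree $1$ to the matrix of linear syzygies among the quadrics that define $X$, see Section~\ref{subsect:from syz}. (A different passage from linear syzygies to $1$-forms, which stays on $\p m$, appears in \cite[Proposition 4.4]{CJM}.) In Section~\ref{sect:large} we prove that every small deformation of this distribution, with the same class, is again given by the construction. The study of spaces of matrices of bounded rank through their kernels and cokernels is in the spirit of \cite{EH,Dra}. The fact that the cone over a sufficiently positive embedding has only trivial deformations of negative weight goes back to Schlessinger \cite{Sch}, and conditions of this kind were used to transport singularities between moduli spaces in \cite{Vak,Jel}.

We do not list the components for any fixed $k\ge2$, and the values of $k$ in the second part are large. This leaves two questions.
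\begin{enumerate}
\item What are the irreducible components of $\cald(1;2;n)$?
\item What is the least $k$ for which some $\cald(1;k;n)$ has a component that is not unirational?
\end{enumerate}

\section{Preliminaries and notation}

We work over $\C$. Let $V$ be a vector space of dimension $N=n+1$, let $\pn$ be the space of lines in $V$, and put $E=V^*$. We regard the elements of $E$ as constant $1$-forms, and we often omit the sign $\wedge$ in products.

\subsection{Distributions of degree 1 and closed 2-forms}

A section $\theta\in H^0(\Omega^1_{\pn}(3))$ is a $1$-form on $V$ with quadratic coefficients such that $i_R\theta=0$, where $R$ is the radial vector field. Let $Z(V)$ be the space of closed $2$-forms on $V$ with linear coefficients. By Cartan's formula, $\theta\mapsto\omega=d\theta$ is an isomorphism onto $Z(V)$, with inverse $\omega\mapsto\frac13 i_R\omega$. We have $\dim Z(V)=2\binom{N+1}{3}$, which equals $8$, $20$ and $40$ for $N=3$, $4$ and $5$.

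The identities
\[
d(\theta\wedge\omega^j)=\omega^{j+1},\qquad i_R(\omega^{j+1})=3(j+1)\,\theta\wedge\omega^j
\]
show that $\theta\wedge\omega^j=0$ and $\omega^{j+1}=0$ define the same scheme. Hence $\cald(1;k;n)$ is an open subscheme of the projectivization of the cone
\[
\calz_k=\{\omega\in Z(V)\mid \omega^{k+2}=0\}.
\]
It is obtained by removing the forms with $\omega^{k+1}=0$ and those for which $\theta$ vanishes along a divisor. In the second case $\theta=\ell\theta_0$, with $\ell$ a linear form and $\theta_0\in H^0(\Omega^1_{\pn}(2))$, so that
\begin{equation}\label{eq:divisorial}
\omega=d\ell\wedge\theta_0+\ell\,d\theta_0 .
\end{equation}

Each $\omega\in Z(V)$ is a linear map $V\to\W2E$, $v\mapsto\omega_v$. We write $\Sigma(\omega)$ for its image.

\subsection{Linear spaces of skew forms of rank at most 4}\label{subsect:skew}

Assume that $N\ge6$. We call a linear subspace $\Sigma\subset\W2E$ \emph{null} if $\alpha^3=0$ for every $\alpha\in\Sigma$. The \emph{support} of $\alpha$ is the smallest subspace $S_\alpha\subset E$ with $\alpha\in\W2S_\alpha$; its dimension is the rank of $\alpha$.

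\begin{lemma}\label{lem:pair}
Let $e_1,e_2,f_1,f_2,g_1,g_2\in E$ be linearly independent, and put $\alpha=e_1f_1+e_2f_2$ and $\beta=e_1g_1+e_2g_2$. If $\langle\alpha,\beta,\gamma\rangle$ is null, then
\[
\gamma\equiv\sum c_{ij}f_ig_j \pmod{e_1,e_2}
\]
for a symmetric matrix $c=c(\gamma)$. Moreover:
\begin{enumerate}
\item if $c=\operatorname{diag}(1,0)$, then $\gamma\in\W2\langle e_1,f_1,g_1\rangle+e_2\wedge E$;
\item if $c$ is the identity, then we can add combinations of $e_1,e_2$ to the $f_j$ and $g_j$, without changing $\alpha$ and $\beta$, so that $\gamma=f_1g_1+f_2g_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a complement $E'$ of $\langle e_1,e_2\rangle$ containing the $f_j$ and $g_j$. Write $\gamma=\bar\gamma+e_1a_1+e_2a_2+b\,e_1e_2$ with $\bar\gamma\in\W2E'$, $a_i\in E'$ and $b\in\C$. Then
\begin{equation}\label{eq:cube}
\gamma^3=\bar\gamma^3+3\bar\gamma^2(e_1a_1+e_2a_2)+3e_1e_2(b\bar\gamma^2-2\bar\gamma a_1a_2).
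\end{equation}
Adding $s\alpha+t\beta$ to $\gamma$ replaces $a_i$ by $a_i+h_i$, where $h_i=sf_i+tg_i$. So, for all $s$ and $t$,
\begin{equation}\label{eq:three}
\bar\gamma h_1h_2=0,\qquad \bar\gamma(a_1h_2+h_1a_2)=0,\qquad \bar\gamma^2a_1=\bar\gamma^2a_2=0 .
\end{equation}
The first equation gives $\bar\gamma f_1f_2=\bar\gamma g_1g_2=0$, hence $\bar\gamma=\sum c_{ij}f_ig_j$. It also gives $\bar\gamma(f_1g_2+g_1f_2)=0$, hence $c_{12}=c_{21}$.

If $\bar\gamma=f_1g_1$, the second equation says that $a_1$ lies in both $\langle f_1,g_1,f_2\rangle$ and $\langle f_1,g_1,g_2\rangle$. This proves (1).

If $\bar\gamma=f_1g_1+f_2g_2$, the last equations give $a_i=\sum_j(P_{ij}f_j+Q_{ij}g_j)$, and then the second one says that $P$ and $Q$ are symmetric. Put $f_j'=f_j+\sum_iQ_{ij}e_i$ and $g_j'=g_j-\sum_iP_{ij}e_i$. By symmetry, $\alpha=\sum e_jf'_j$ and $\beta=\sum e_jg_j'$. Furthermore $\gamma=\sum f_j'g_j'+b'e_1e_2$, and $\gamma^3=0$ forces $b'=0$.
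\end{proof}

Given six independent vectors as above and symmetric $2\times2$ matrices $T,T',T''$, set
\[
[T,T',T'']=\sum_{i,j}\big(T_{ij}\,e_if_j+T'_{ij}\,e_ig_j+T''_{ij}\,f_ig_j\big).
\]
These forms make up the summand $\W2\C^3\otimes\operatorname{Sym}^2\C^2$ of $\W2(\C^3\otimes\C^2)$. Therefore, by changing the six vectors, we may apply any invertible linear substitution to the triple $(T,T',T'')$, and any simultaneous congruence to the three matrices. By \eqref{eq:cube}, the cube of $[T,T',T'']$ is $\pm6\,e_1e_2f_1f_2g_1g_2$ times the determinant of $T,T',T''$ in the coordinates $(T_{11},T_{12},T_{22})$. Thus
\begin{equation}\label{eq:dependent}
[T,T',T'']^3=0\iff T,T',T''\text{ are linearly dependent.}
\end{equation}

It follows that the following six types of spaces are null. Here $E_j\subset E$ denotes a subspace of dimension $j$.
\begin{enumerate}
\item[I.] $\W2E_5$.
\item[II.] $\W2E_4+E_1\wedge E$, with $E_1\subset E_4$.
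\item[III.] $E_2\wedge E$.
\item[IV.] The forms $[T,T',T'']$ with $T,T',T''$ diagonal.
\item[V.] The forms $[T,T',T'']$ with $T_{22}=T'_{22}=T''_{22}=0$.
\item[VI.] The forms $[T,T',T'']$ with $T'$ and $T''$ scalar.
\end{enumerate}
Their dimensions are $10$, $N+2$, $2N-3$, $6$, $6$ and $5$, and the spaces of each type form one $\GL(E)$-orbit. Types IV and V are different: the elements of rank $2$ span the whole space in type IV, and only $\W2\langle e_1,f_1,g_1\rangle$ in type V.

The space of forms $[T,T',T'']$ with all three matrices scalar will be called a \emph{standard net}.

\begin{proposition}\label{prop:skew}\leavevmode
\begin{enumerate}
\item A null space with an element of rank $4$ is contained in a space of one of the types I--VI.
\item The maximal null spaces containing a given standard net are: a one-parameter family of type IV, two spaces of type V, and a two-parameter family of type VI.
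\item The spaces of types IV, V and VI are maximal null spaces, and a general $3$-dimensional subspace of any of them is a standard net.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (2). Let $\Sigma$ be a null space containing the standard net
\[
\caln=\Big\langle\sum e_if_i,\ \sum e_ig_i,\ \sum f_ig_i\Big\rangle,
\]
and let $\delta\in\Sigma$. Applying Lemma~\ref{lem:pair} to each pair of generators, we find $\delta$ modulo the $e_i$, modulo the $f_i$ and modulo the $g_i$. In a basis of $E$ that extends our six vectors, each monomial of $\W2E$ avoids one of these three pairs. Therefore $\delta=[T,T',T'']$.

We may add arbitrary scalar matrices to $T,T',T''$ without leaving $\Sigma$. By \eqref{eq:dependent}, the classes of $T,T',T''$ in the plane $\Pi$ of symmetric matrices modulo scalars span at most a line. In other words, $\Sigma/\caln$ is a linear space of tensors of rank at most one in $\C^3\otimes\Pi$. Conversely, every such space of tensors gives a null space. The maximal ones are $v\otimes\Pi$, with $[v]\in\p2$, and $\C^3\otimes\pi$, with $[\pi]\in\mathbb{P}(\Pi)$.

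The first kind gives spaces of type VI. In the second kind, $T,T',T''$ range over a pencil containing the identity. This pencil is tangent to the conic $\det=0$ for two values of $[\pi]$, and secant for the others. Up to congruence it is then $\{T_{22}=0\}$ or the pencil of diagonal matrices, respectively. This proves (2).

Now let $\Sigma$ be as in (1); its elements of rank $4$ are dense. Suppose first that $\dim(S_\alpha+S_\beta)\le5$ for all $\alpha,\beta\in\Sigma$ of rank $4$. Any two distinct supports meet in dimension $3$, so either they all lie in some $E_5$, or they all contain some $E_3$. The first alternative is type I. In the second, $\Sigma\subset E_3\wedge E$, and its image in $E_3\otimes(E/E_3)$ consists of tensors of rank at most one. These tensors have a common left or right factor. Thus $\Sigma\subset\W2E_3+E_1\wedge E$ with $E_1\subset E_3$, or $\Sigma\subset\W2E_4$. Both lie in a space of type II.

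Suppose next that $\alpha,\beta\in\Sigma$ have rank $4$ and that $L=S_\alpha\cap S_\beta$ has dimension at most $2$. As $\alpha^2\beta=0$, the form $\beta$ vanishes modulo $S_\alpha$, so $\beta\in L\wedge S_\beta$. Likewise $\alpha\in L\wedge S_\alpha$. Hence $\dim L=2$, and $\alpha,\beta$ are as in Lemma~\ref{lem:pair}. The map $\gamma\mapsto c(\gamma)$ is linear on $\Sigma$, and a change of basis in $L$ acts on its values by congruence. There are three cases.
\begin{itemize}
\item If the map is zero, then $\Sigma\subset L\wedge E$, which has type III.
\item If it is nonzero and all its values are singular, its image is a line, because a smooth conic contains no line. We may take it to be spanned by $\operatorname{diag}(1,0)$, and then $\Sigma$ lies in a space of type II by Lemma~\ref{lem:pair}(1).
\item If some $c(\gamma)$ is invertible, then $\langle\alpha,\beta,\gamma\rangle$ is a standard net by Lemma~\ref{lem:pair}(2), and we conclude by (2).
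\end{itemize}

Finally, each space of type IV, V or VI arises in (2) from a standard net that it contains, so it is maximal. In the last case above we obtained a standard net from three conditions: $\alpha,\beta$ have rank $4$, their supports meet in a plane $L$, and $\gamma$ has rank $4$ modulo $L$. These conditions are open on triples in a null space, and the generators of $\caln$ satisfy them. This proves (3).
\end{proof}

\subsection{Varieties with linear syzygies}\label{subsect:admissible}

Let $S=\C[x_0,\dots,x_m]$, and let $X\subset\p m$ be a subscheme with homogeneous ideal $I$. Put $w=\dim I_2$, and let $s$ be the dimension of the space $\ker(S_1\otimes I_2\to I_3)$ of linear syzygies. We say that $X$ is \emph{admissible} if:
\begin{enumerate}
\item[(a)] $X$ is smooth, connected, nondegenerate and projectively normal, $\dim X\ge2$, and $H^i(\calo_X(j))=0$ for all $i,j\ge1$;
\item[(b)] $I$ is generated by quadrics, and their syzygies are generated by linear ones;
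\item[(c)] $H^1(T_X(-1))=0$;
\item[(d)] $\codim X\ge4$ and $s>w>2m+1$.
\end{enumerate}

\begin{lemma}\label{lem:admissible}
Admissibility is an open condition in the Hilbert scheme. If $X$ is a smooth projective variety of dimension at least $2$ and $L$ is ample, then the embedding given by $L^t$ is admissible for $t\gg0$.
\end{lemma}

\begin{proof}
Conditions (a) and (c) are open by semicontinuity. Where (a) holds, the homogeneous coordinate rings form a flat family. There $w$ and $s$ are locally constant and the graded Betti numbers are upper semicontinuous, so (b) and (d) are open too.

Let $t\gg0$. Projective normality and (b) together form property $N_2$, which holds by \cite[Theorem 1]{EL}. The vanishing statements follow from Serre vanishing and duality, as $\dim X\ge2$. Finally, $h^0(L^{2t})$ and $h^0(L^{3t})$ are $O(m)$, so $w\sim m^2/2$ and $s\sim m^3/3$. This gives (d).
\end{proof}

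Let $X$ be admissible. Choose a basis of $I_2$, written as a column $f$. Let $A=A(x)$ be an $s\times w$ matrix of linear forms whose rows are a basis of the linear syzygies, so that $Af=0$. The transpose of $A$ presents $I$. Hence, if $\widehat X$ is the affine cone over $X$,
\begin{equation}\label{eq:rank}
\rk A(x)=\begin{cases} w-1 & \text{for } x\notin\widehat X,\\ w-\codim X & \text{for } x\in\widehat X\setminus\{0\}.\end{cases}
\end{equation}
In particular, $\rk A(x)>m+1$ for every $x\neq0$.

\begin{lemma}\label{lem:A}
Let $S'$ be a polynomial ring obtained from $S$ by adding variables, let $K$ be its fraction field, and put $\calk=\{\kappa\in K^s\mid\kappa^TA=0\}$.
\begin{enumerate}
\item If $h\in (S')^s$ and $\kappa^Th=0$ for all $\kappa\in\calk$, then $h=Ag$ for some $g\in(S')^w$.
\item Let $C$ be a skew $s\times s$ matrix of linear forms of $S'$ such that $\kappa^TC\kappa'=0$ for all $\kappa,\kappa'\in\calk$. Then $C=AP-P^TA^T$ for a constant matrix $P$.
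\item Let $W_1\subset\C^w$ be a nonzero subspace, and let $T\subset\C^s$ be the span of the subspaces $A(x)W_1$, $x\in\C^{m+1}$. Then $\dim T>\dim W_1$.
\item If $B$ is a constant matrix, $g\in S_1^w$ and $Ag+Bf=0$, then $B=A(\xi)$ for some $\xi\in\C^{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=\coker A$. Since $A$ has generic rank $w-1$ and the entries of $f$ have no common factor, $M$ has the free resolution
\[
F_\bullet~:~0\longrightarrow S(-3)\stackrel{f}{\longrightarrow}S(-1)^w\stackrel{A}{\longrightarrow}S^s .
\]
By \eqref{eq:rank}, $M$ is locally free away from $\widehat X$, which has codimension at least $4$.

Consider the antisymmetric direct summand $\W2F_\bullet$ of the complex $F_\bullet\otimes F_\bullet$. It has length $3$, because $F_2$ has rank one, and its $0$-th homology is $\W2M$. Its higher homology is supported on $\widehat X$. Localize at a minimal prime of that support. The acyclicity lemma \cite[Lemma 20.11]{Eis} says that a complex of finite free modules over a local ring is acyclic if its length is at most the depth of the ring and its higher homology has finite length. So the support is empty.

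Thus $M$ and $\W2M$ have projective dimension at most $3$. By the Auslander--Buchsbaum formula their associated primes have height at most $3$, and at such primes both modules are free. We conclude that $M$ and $\W2M$ are torsion free. The same holds after tensoring with $S'$.

The space $\calk$ is the dual of $M\otimes K$. The hypotheses of (1) and (2) therefore say that the classes of $h$ in $M\otimes S'$ and of $C$ in $\W2M\otimes S'$ are torsion. These classes vanish, which proves both items; $P$ can be taken constant for degree reasons.

For (3), if $W_1=\C^w$ then $T=\C^s$, since the rows of $A$ are independent over $\C$, and we have $s>w$. Otherwise $f\notin W_1\otimes K$, since the entries of $f$ are independent over $\C$. Then $A$ maps $W_1\otimes K$ injectively to $T\otimes K$. If $\dim T=\dim W_1$, the nonzero subspace $T\subset\C^s=M_0$ would consist of torsion elements of $M$, which is impossible.

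For (4), the equation $Ag+Bf=0$ and condition (b) show that $f\mapsto g$ defines a homomorphism $I\to S/I$ of degree $-1$. It is determined by the section of the twisted normal bundle $N_X(-1)$ that it induces. The maps
\[
H^0(\calo_X)^{m+1}\longrightarrow H^0(T_{\p m}(-1)|_X)\longrightarrow H^0(N_X(-1))
\]
are surjective, because $H^1(\calo_X(-1))=0$ by Kodaira vanishing and $H^1(T_X(-1))=0$. As $I_1=0$, it follows that $g=\partial_\xi f$ for some $\xi\in\C^{m+1}$. Differentiating $Af=0$ gives $A(\xi)f=-Ag=Bf$. Hence $B=A(\xi)$.
\end{proof}

\section{Basic constructions}

This section introduces the two sources of distributions used in the Main Theorem.

\subsection{Distributions from spaces of skew forms}\label{subsect:from skew}

For a subspace $\Sigma\subset\W2E$, let
\[
Z(\Sigma)=\{\omega\in Z(V)\mid\Sigma(\omega)\subset\Sigma\}=\ker\big(E\otimes\Sigma\stackrel{\wedge}{\longrightarrow}\W3E\big).
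\]
If $\Sigma$ is null, then $Z(\Sigma)\subset\calz_1$. Note that if $\Sigma\subset\W2E'$ for some $E'\subset E$, then closedness forces the coefficients of each $\omega\in Z(\Sigma)$ to lie in $E'$.

\begin{proposition}\label{prop:Z}
Let $\Sigma$ be of one of the types I--VI. In suitable coordinates, $Z(\Sigma)$ consists of the forms $d\lambda$ with $\lambda$ as in the corresponding row of Table~\ref{tab:components}. Its dimension is given in Table~\ref{tab:dimensions}.
\end{proposition}

\begin{table}[ht]\centering
\def\arraystretch{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Type & $\dim Z(\Sigma)$ & Dimension of the orbit of $\Sigma$ & Sum\\ \hline\hline
I & $40$ & $5N-25$ & $5N+15$\\ \hline
II & $\binom{N+1}{2}+10$ & $4N-13$ & $\binom{N+1}{2}+4N-3$\\ \hline
III & $N^2+N-4$ & $2N-4$ & $N^2+3N-8$\\ \hline
IV & $16$ & $6N-18$ & $6N-2$\\ \hline
V & $17$ & $6N-19$ & $6N-2$\\ \hline
VI & $10$ & $6N-14$ & $6N-4$\\ \hline
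\end{tabular}
\medskip
\caption{Parameter count for the six types. The third column is computed in Lemma~\ref{lem:dim}.}
\label{tab:dimensions}
\end{table}

\begin{proof}
In type I we have $Z(\Sigma)=Z(\C^5)$.

In type II, $\dim(E\wedge\Sigma)=\binom{N-1}{2}+1+3(N-4)$. Subtracting this from $N(N+2)$ gives $\binom{N+1}{2}+10$. The forms $d\lambda_0+dq_0\wedge dx_0$ lie in $Z(\Sigma)$ and span a space of dimension $20+\binom{N+1}{2}-10$, so there are no others.

In type III, $\dim Z(\Sigma)=N(2N-3)-(N-2)^2=N^2+N-4$. The form $q_0dx_0+q_1dx_1$ is closed only if it is the differential of a cubic in $x_0,x_1$. So the forms $d(q_0dx_0+q_1dx_1)$ span a space of dimension $N(N+1)-4$, and again there are no others.

For types IV and V, write $(e_1,f_1,g_1)=(dx_1,dx_2,dx_3)$ and $(e_2,f_2,g_2)=(dy_1,dy_2,dy_3)$. In type IV we have $\Sigma=\W2\langle dx_i\rangle\oplus\W2\langle dy_i\rangle$. The differentials of the two summands of $\omega$ have no monomial in common, so both summands are closed. Hence $Z(\Sigma)=Z(\C^3)\oplus Z(\C^3)$.

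In type V we have $\omega=\det(a,dx,dx)+\det(b,dy,dx)$, where $a$ and $b$ are triples of linear forms in $x,y$. The terms of $d\omega$ with two factors $dy$ give
\[
\frac{\partial b_i}{\partial y_j}=0\quad\text{and}\quad\frac{\partial b_i}{\partial y_i}+\frac{\partial b_j}{\partial y_j}=0\qquad\text{for all } i\ne j .
\]
Thus $b=Gx$ for a matrix $G$. The closed form $\omega-d\det(Gx,y,dx)$ takes values in $\W2\langle dx_i\rangle$, so it lies in $Z(\C^3)$. We get $9+8$ parameters.

In type VI write $(e_i,f_i,g_i)=(dx_i,dy_i,dz_i)$, so that
\[
\omega=\sum\sigma_{ij}\,dx_i\wedge dy_j+a\sum dx_i\wedge dz_i+b\sum dy_i\wedge dz_i,\qquad\sigma_{12}=\sigma_{21}.
\]
The terms of $d\omega$ of the shapes $dx\,dz\,dz$, $dy\,dz\,dz$, $dx\,dx\,dz$ and $dy\,dy\,dz$ vanish if and only if $a=\sum a_jy_j$ and $b=\sum b_ix_i$. The terms $dx\,dy\,dz$ then say that the part of $\sigma_{ij}$ in the variables $z$ is $a_jz_i-b_iz_j$. This is symmetric exactly when $b_i=-a_i$, that is, when $a=p(y)$ and $b=-p(x)$ for a linear form $p$. The remaining terms say that the parts of $\sigma$ in the variables $x$ and $y$ are Hessian matrices of binary cubics. We get $2+4+4$ parameters, and the forms in the last row of Table~\ref{tab:components}.
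\end{proof}

\subsection{Distributions from matrices of syzygies}\label{subsect:from syz}

Let $\calh$ be the open subscheme of admissible varieties in a Hilbert scheme of $\p m$ with fixed Hilbert polynomial. The numbers $w$ and $s$ are constant on $\calh$. We set
\[
k=w-2,\qquad n=s+w-1,\qquad V=U\oplus W=\C^s\oplus\C^w .
\]
The coordinates are $u$ on $U$ and $y=(x,z)$ on $W$, where $x=(x_0,\dots,x_m)$ and $z$ stands for the remaining $w-m-1$ variables. We write the matrix of a $2$-form on $V$ as
\begin{equation}\label{eq:blocks}
\begin{bmatrix} C & D\\ -D^T & *\end{bmatrix},
\end{equation}
where $C$ is the $du\wedge du$ block and $D$ is the $du\wedge dy$ block. If $C=0$, the coefficients of the $w$-th power of the form are, up to nonzero constants, the $w\times w$ minors of $D$. For a $w\times s$ matrix $P$, put $\tau_P(u,y)=(u,y+Pu)$.

Let $\calp$ be the scheme of tuples $(X,f,A,c,\beta,P)$ where
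\begin{itemize}
\item $[X]\in\calh$, and $f$ and $A$ are bases of the quadrics and of their linear syzygies, as in Section~\ref{subsect:admissible};
\item $c$ is an $(m+1)\times(w-m-1)$ matrix, $\beta\in Z(W)$, and $P$ is a $w\times s$ matrix.
\end{itemize}
The quadrics and the linear syzygies form vector bundles on $\calh$. Therefore $\calp\to\calh$ is Zariski locally trivial, and its fibre is the product of $\GL_w\times\GL_s$ with an affine space. We define
\begin{equation}\label{eq:Phi}
\Phi(X,f,A,c,\beta,P)=\tau_P^*\omega_0,\qquad\text{where}\quad\omega_0=d\big(u^TA(x+cz)\,dy\big)+\beta .
\end{equation}

\begin{proposition}\label{prop:Phi}
Formula \eqref{eq:Phi} defines a morphism $\Phi\colon\calp\to\calz_k$ whose image lies in the cone over $\cald(1;k;n)$. Two closed points of $\calp$ have the same image if and only if they differ by a rescaling of $f$.
\end{proposition}

\begin{proof}
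The form $\omega_0$ has blocks $C=0$ and $D=A(x+cz)$. Since $Af=0$, each $w\times w$ minor of $A$ is annihilated by the entries of $f$. The coefficients of an entry of $f$ generate the unit ideal of $\calo_\calp$, so this entry is not a zero divisor. Hence the minors vanish, and $\omega_0^w=0$ holds on the scheme $\calp$.

At a closed point of $\calp$, formula \eqref{eq:rank} shows that $\omega_0$ has rank $2w-2$ outside a subset of $V$ of codimension at least $4$. So the class is exactly $k$. The forms \eqref{eq:divisorial} have rank at most $2$ along a hyperplane, so $\omega_0$ is not one of them.

We claim that $U$ is the only $s$-dimensional subspace that is isotropic for all the values of $\omega_0$. Let $U'$ be such a subspace, let $U_1=U'\cap U$, and let $W_1$ be the projection of $U'$ to $W$. Then $u^TA(x)\eta=0$ for all $u\in U_1$, $\eta\in W_1$ and all $x$. Thus the subspaces $A(x)W_1$ lie in the annihilator of $U_1$, whose dimension is $s-\dim U_1=\dim W_1$. Lemma~\ref{lem:A}(3) gives $W_1=0$, as claimed.

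It follows that $\tau_P^*\omega_0$ determines $\tau_P^{-1}(U)$, hence $P$ and $\omega_0$. The block $A(x+cz)$ determines $A$, and also $c$ because $A(x)\ne0$ for $x\ne0$. Then $\beta$ is determined. Finally, $A$ determines $f$ up to a scalar, and $f$ determines $X$.
\end{proof}

\section{Distributions of class \texorpdfstring{$1$}{1}}\label{sect:class1}

Let $N\ge6$. For each type $\mathrm{T}\in\{\mathrm{I},\dots,\mathrm{VI}\}$, let $\calc_{\mathrm T}\subset\calz_1$ be the closure of the union of the spaces $Z(\Sigma)$ with $\Sigma$ of type $\mathrm T$. It is dominated by $\GL(E)\times Z(\Sigma)$, so it is irreducible and unirational. In types I, II and III the spaces $\Sigma$ are parametrized by flag varieties, so the union is already closed.

\begin{lemma}\label{lem:dim}
The dimension of $\calc_{\mathrm T}$ is given by the last column of Table~\ref{tab:dimensions}.
\end{lemma}

\begin{proof}
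We first compute the dimensions of the orbits. In types I, II and III they are those of the flag varieties. A space of type IV amounts to a pair of independent $3$-dimensional subspaces of $E$, which gives $6N-18$. Let $\nu$ be the dimension of the orbit of standard nets. Counting the pairs $\caln\subset\Sigma$ in two ways, by Proposition~\ref{prop:skew}(2) and (3), we see that the orbits of types IV, V and VI have dimensions
\[
\nu+1-9,\qquad\nu-9,\qquad\nu+2-6 .
\]
Hence $\nu=6N-10$, and the third column follows.

The pairs $(\Sigma,\omega)$ with $\omega\in Z(\Sigma)$ form a vector bundle over the orbit. It remains to see that this bundle is generically finite over $\calc_{\mathrm T}$. By semicontinuity of the fibre dimension, it suffices to give one form $\omega_{\mathrm T}$ whose values lie in a unique space of type $\mathrm T$. Let
\[
\eta(x)=x_1\,dx_2\wedge dx_3+x_2\,dx_3\wedge dx_1-2x_3\,dx_1\wedge dx_2,
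\]
and put
\begin{align*}
\omega_{\mathrm{I}}&=dx_0\wedge d(x_1^2+x_2^2+x_3^2+x_4^2),\\
\omega_{\mathrm{II}}&=\eta(x)+dx_0\wedge d(x_4^2+x_5^2),\\
\omega_{\mathrm{III}}&=dx_0\wedge d(x_2^2+x_3^2)+dx_1\wedge d(x_4^2+x_5^2),\\
\omega_{\mathrm{IV}}&=\eta(x)+\eta(y),\\
\omega_{\mathrm{V}}&=d\det(x,y,dx),\\
\omega_{\mathrm{VI}}&=d\Big(x_2^2\,dy_2+\sum_{i=1}^2z_i(x_1dy_i-y_1dx_i)\Big).
\end{align*}
In the last three cases, $\Sigma(\omega_{\mathrm T})$ is the whole space of type $\mathrm T$. In the first case, $E_5$ is the span of the supports of the values.

For the other two cases, let $\alpha,\beta$ be forms of rank $4$ whose supports meet in a plane $L$. They cannot lie in a common space of type I. If they lie in a space of type III, then $L=E_2$. If they lie in a space of type II, then each support contains $E_1$ and has dimension at most $1$ modulo $E_4$; as $\dim(S_\alpha+S_\beta)=6$, this gives $E_1\subset L\subset E_4$. Now, two general values of $\omega_{\mathrm{III}}$ have $L=\langle dx_0,dx_1\rangle$, which determines $E_2$. Two general values of $\omega_{\mathrm{II}}$ have $L=\langle dx_0,e\rangle$, where $e$ is a general vector of $\langle dx_1,dx_2,dx_3\rangle$. These planes determine $E_1$ and $E_4$.
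\end{proof}

We can now prove the first part of the Main Theorem.

\begin{theorem}\label{thm:six}
For $n\ge5$, the irreducible components of $\cald(1;1;n)$ are its intersections with the six varieties $\mathbb{P}(\calc_{\mathrm T})$.
\end{theorem}

\begin{proof}
If $[\theta]\in\cald(1;1;n)$, then $\Sigma(d\theta)$ is null and has an element of rank $4$. By Proposition~\ref{prop:skew}(1), the six varieties cover $\cald(1;1;n)$.

Conversely, the general member of each $\calc_{\mathrm T}$ defines a point of $\cald(1;1;n)$. Indeed, $\omega^2\ne0$ for $\omega_{\mathrm{II}},\dots,\omega_{\mathrm{VI}}$ and for a general element of $Z(\C^5)$. Moreover, if $\theta=\ell\theta_0$ has class at most $1$, then $d\theta_0$ has rank at most $4$. Such forms $\theta$ depend on at most $(N-1)+(4N-10)$ parameters, which is less than $\dim\calc_{\mathrm T}$.

It remains to check that no $\calc_{\mathrm T}$ is contained in another one.

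\emph{Types IV, V and VI.} The values of $\omega_{\mathrm{IV}}$, $\omega_{\mathrm V}$ and $\omega_{\mathrm{VI}}$ fill maximal null spaces of dimension at most $6$. The spaces of types I, II and III have dimension at least $8$. So these three forms do not belong to $\calc_{\mathrm I}\cup\calc_{\mathrm{II}}\cup\calc_{\mathrm{III}}$. Since Grassmannians are complete, every element of $\calc_{\mathrm{IV}}\cup\calc_{\mathrm V}$ takes its values in a null space of dimension $6$; thus $\omega_{\mathrm{VI}}$ is not in this union. Both $\calc_{\mathrm{IV}}$ and $\calc_{\mathrm V}$ have larger dimension than $\calc_{\mathrm{VI}}$. They have the same dimension, and they are distinct because the values of their general members fill spaces of different types.

\emph{Types II and III.} For $N\ge6$ we have $\dim\calc_{\mathrm{III}}>\dim\calc_{\mathrm{II}}>6N-2$. The last paragraph of the proof of Lemma~\ref{lem:dim} shows that $\omega_{\mathrm{II}}$ and $\omega_{\mathrm{III}}$ are not in $\calc_{\mathrm I}$. It also shows that $\omega_{\mathrm{II}}\notin\calc_{\mathrm{III}}$, because the plane $L$ moves.

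\emph{Type I.} Choose subspaces $\C^5\subset\C^6\subset V$ and restrict forms to $\C^5$. The image of $\calc_{\mathrm I}$ is all of $Z(\C^5)$, of dimension $40$. A general space of type II or III restricts to a space of the same type on $\C^5$. The counts for these types remain valid as upper bounds for $N=5$, so the images of $\calc_{\mathrm{II}}$ and $\calc_{\mathrm{III}}$ have dimension at most $32$. A general space of type IV, V or VI restricts to a space of the same type on $\C^6$, so the remaining three images have dimension at most $34$. Hence $\calc_{\mathrm I}$ lies in none of the other five.
\end{proof}

Table~\ref{tab:components} now follows from Proposition~\ref{prop:Z} and Lemma~\ref{lem:dim}, after putting $N=n+1$ and subtracting $1$.

\begin{example}\label{ex:IV}
Take $a_1,a_2,a_3\in\C$ with sum zero and with $(a_1-a_3)/(a_2-a_3)\in\C\setminus\mathbb{Q}$. Let $v=\sum a_ix_i\,\partial/\partial x_i$ and $v'=\sum a_iy_i\,\partial/\partial y_i$. The form
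\[
\omega=i_v(dx_1\wedge dx_2\wedge dx_3)+i_{v'}(dy_1\wedge dy_2\wedge dy_3)
\]
defines a distribution of type IV on $\p5$, and at a general point the kernel of $\theta\wedge d\theta$ is spanned by $v$ and $v'$. If the distribution were a pullback from a variety of smaller dimension, a general point would lie on an algebraic curve tangent to $\langle v,v'\rangle$. On such a curve,
\[
(a_2-a_3)\,d\log(x_1/x_3)=(a_1-a_3)\,d\log(x_2/x_3).
\]
Comparing residues, we see that $x_1/x_3$ is constant, and the same holds for $y_1/y_3$. But no nonzero combination of $v$ and $v'$ annihilates both functions. So the distribution is not such a pullback.
\end{example}

\section{Distributions of large class}\label{sect:large}

We return to the notation of Section~\ref{subsect:from syz}. The second part of the Main Theorem rests on the following result.

\begin{theorem}\label{thm:smooth}
The morphism $\Phi\colon\calp\to\calz_k$ is smooth.
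\end{theorem}

\begin{proof}
We use the infinitesimal lifting criterion. Let $(\Lambda,\mathfrak m)$ be a local Artinian $\C$-algebra with residue field $\C$, and let $J\subset\mathfrak m$ be an ideal with $\mathfrak mJ=0$. Let $(X,f,A,c,\beta,P)\in\calp(\Lambda/J)$, and let $\omega\in\calz_k(\Lambda)$ lift its image. We must lift the tuple to a point of $\calp(\Lambda)$ that maps to $\omega$.

A bar denotes reduction modulo $\mathfrak m$. We will apply Lemma~\ref{lem:A} to $\bar A$ and $\bar f$, with $x+\bar cz$ in the role of $x$, with $S'=\C[V]$ and $K=\C(V)$. When the other data have coefficients in $J$, we apply it to each coordinate in a basis of $J$ over $\C$.

Since $\tau_P\circ\tau_{P'}=\tau_{P+P'}$, we may pull back $\omega$ by any $\tau_{P'}$ defined over $\Lambda$. Thus we may assume that $P=0$. The blocks \eqref{eq:blocks} of $\omega$ then satisfy $C\equiv0$ and $D\equiv A(x+cz)$ modulo $J$.

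\smallskip
\emph{Step 1: we may assume that $C=0$.} Take $\kappa,\kappa'\in\calk$, regarded as rational vector fields tangent to $U$. Contracting $\omega^w=0$ with both, we get
\begin{equation}\label{eq:contract}
(\kappa^TC\kappa')\,\omega^{w-1}=(w-1)\,i_\kappa\omega\wedge i_{\kappa'}\omega\wedge\omega^{w-2}.
\end{equation}
In $i_\kappa\omega=\kappa^TC\,du+\kappa^TD\,dy$, the first term has coefficients in $J\otimes K$ and the second in $\mathfrak m\otimes K$. As $\mathfrak mJ=0$, the block $C$ does not contribute to the right side of \eqref{eq:contract}. So every term on that side has at most $w-2$ factors $du$. The part of the left side with $w-1$ factors $du$ is
\[
(\kappa^TC\kappa')\Big(\sum\bar D_{aj}\,du_a\wedge dy_j\Big)^{w-1},
\]
and the second factor is nonzero because $\bar D$ has rank $w-1$ over $K$. Therefore $\kappa^TC\kappa'=0$. By Lemma~\ref{lem:A}(2), $C=\bar DP'-P'^T\bar D^T$ for a constant matrix $P'$ with entries in $J$. Pulling back by $\tau_{-P'}$ removes $C$ and does not change $\omega$ modulo $J$.

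\smallskip
\emph{Step 2: the quadrics lift.} Now that $C=0$, the equation $\omega^w=0$ says that the $w\times w$ minors of $D$ vanish. Over the local ring $\Lambda\otimes K$, some minor of size $w-1$ is a unit. Hence the cokernel of $D$ is free over this ring, and every $\kappa\in\calk$ lifts to a vector $\tilde\kappa$ with $\tilde\kappa^TD=0$.

Let $\tilde f$ be any column of quadratic forms over $\Lambda$ lifting $f(x+cz)$. The column $h=D\tilde f$ has coefficients in $J$, so $\kappa^Th=\tilde\kappa^Th=0$. By Lemma~\ref{lem:A}(1), $h=\bar Dg$ for a column $g$ of quadratic forms with coefficients in $J$. Replacing $\tilde f$ by $\tilde f-g$, we obtain
\[
D\tilde f=0 .
\]

\smallskip
\emph{Step 3: $D$ depends on only $m+1$ linear forms.} Lift $c$ to a matrix $\tilde c$ over $\Lambda$, and use the coordinates $x'=x+\tilde cz$ and $t=(z,u)$. Write
\[
D=A'(x')+\sum_it_iB_i,\qquad\tilde f=f'(x')+\sum_it_i\,g_i(x')+(\text{terms quadratic in }t).
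\]
Here $A'$ and $f'$ lift $A$ and $f$, while $B_i$ and $g_i$ have coefficients in $J$. The parts of $D\tilde f=0$ of degrees $0$ and $1$ in $t$ read
\[
A'f'=0\qquad\text{and}\qquad\bar Ag_i+B_i\bar f=0 .
\]
By Lemma~\ref{lem:A}(4), $B_i=\bar A(\xi_i)=A'(\xi_i)$ with $\xi_i\in J^{\oplus(m+1)}$. Therefore
\[
D=A'(x+c'z+Qu),
\]
where $c'$ lifts $c$ and $Q$ is an $(m+1)\times s$ matrix with entries in $J$.

\smallskip
\emph{Step 4: $Q=0$.} Since $C=0$, the vanishing of the $du\wedge du\wedge dy$ part of $d\omega$ means that
\[
u^T\bar A(Qu')=u'^T\bar A(Qu)\qquad\text{for all }u,u'\in\C^s .
\]
Taking coordinates in a basis of $J$, we may treat $Q$ as a complex matrix. For any $u'$, the matrix $\bar A(Qu')$ is then annihilated on the left by $\ker Q$, so its rank is at most $m+1$. By \eqref{eq:rank} this forces $Qu'=0$. Hence $Q=0$.

\smallskip
\emph{Step 5: conclusion.} The form $\beta'=\omega-d\big(u^TA'(x+c'z)\,dy\big)$ is closed and has only $dy\wedge dy$ terms. So it does not depend on $u$, and it is an element of $Z(W)\otimes\Lambda$ lifting $\beta$.

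The rows of $\bar A$ generate all the relations among the entries of $\bar f$, and the equation $A'f'=0$ lifts each of them. By the criterion for flatness in terms of lifting of relations \cite[Appendix A]{Ser}, the ring $\Lambda[x]/(f')$ is flat over $\Lambda$. It defines a point $X'\in\calh(\Lambda)$ lifting $X$. By Nakayama's lemma, $f'$ and the rows of $A'$ are bases of its quadrics and of their linear syzygies. The tuple $(X',f',A',c',\beta',0)$ is the required lift.
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $X\subset\p m$ be admissible, and let $k=w-2$ and $n=s+w-1$. The singularity type of the Hilbert scheme at $[X]$ occurs on $\cald(1;k;n)$. Each component of the Hilbert scheme through $[X]$ is stably birational to a component of $\cald(1;k;n)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:Phi} and Theorem~\ref{thm:smooth} we have smooth morphisms
\[
\calh\longleftarrow\calp\longrightarrow\cald(1;k;n),
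\]
and the left one is surjective. This proves the first statement.

Let $\calh_1$ be a component of $\calh$. Its preimage $\calp_1$ is a component of $\calp$, stably birational to $\calh_1$. Choose a coefficient $\chi$ of $f$ that is not identically zero on $\calp_1$. Rescaling $f$ identifies the open set $\{\chi\ne0\}$ of $\calp$ with $\{\chi=1\}\times\C^*$, and $\Phi$ factors through the first projection. So the restriction of $\Phi$ to $\{\chi=1\}$ is smooth. It is injective by Proposition~\ref{prop:Phi}, hence an open immersion. Thus $\calp_1$ is birational to the product of $\C^*$ with the cone over a component of $\cald(1;k;n)$.
\end{proof}

Together with Lemma~\ref{lem:admissible}, this proves the second part of the Main Theorem. We finish with its two consequences.

\begin{corollary}
Every singularity type of finite type over $\mathbb{Z}$ occurs, after base change to $\C$, on some $\cald(1;k;n)$. In particular, these schemes need not be reduced.
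\end{corollary}

\begin{proof}
By \cite[Theorem 1.1 and Section 4]{Vak}, the given type is that of the versal deformation space of a smooth surface $X$ with $K_X$ very ample and $H^1(\calo_X)=0$. Embed $X$ by $tK_X$ with $t\gg0$, so that it is admissible. Since $H^1(\calo_X)=0$, on each infinitesimal embedded deformation of $X$ the bundle $\calo(1)$ is the $t$-th power of the relative canonical bundle. It therefore extends to any further abstract deformation, and so do its sections, because $H^1(\calo_X(1))=0$. Hence the Hilbert scheme at $[X]$ is smooth over the deformation functor of $X$, and Corollary~\ref{cor:transfer} applies.
\end{proof}

\begin{corollary}
Some $\cald(1;k;n)$ has an irreducible component that is not rationally connected, and hence not unirational.
\end{corollary}

\begin{proof}
Let $(X,\Theta)$ be a principally polarized abelian variety of dimension $g\ge7$, embedded by $t\Theta$ with $t\gg0$. The nearby points of the Hilbert scheme are abelian varieties, without a chosen origin, embedded by $t$ times a principal polarization. All small deformations of $(X,\Theta)$ occur, because $H^1(\calo_X(1))=0$. So some component through $[X]$ dominates the moduli space $\mathcal{A}_g$, which is of general type \cite{Mum}. That component is not rationally connected. Rational connectedness is a stable birational invariant, so we conclude by Corollary~\ref{cor:transfer}.
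\end{proof}

\end{document}
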